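\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Oriented matroid root systems]{Rigidity and flexibility\\ of oriented matroid root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper answers the questions of Dyer and Wang on oriented matroid root systems. For an irreducible Coxeter group $W$ of finite rank, every biclosed set is biconvex in some oriented matroid root system if and only if $W$ is finite, has rank at most three, or is of type $\widetilde A_3$ or $\widetilde A_4$. All oriented matroid root systems of irreducible affine Weyl groups are realizable. Every irreducible indefinite group of rank four has continuum many whose underlying matroids are not representable over any field. The group of type $E_{10}$ has exactly one.
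\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank with reflections $T$ and abstract root system $\Psi=T\times\{\pm1\}$. Each root system $\Phi$ of $(W,S)$ in a real vector space gives a convex closure operator $c_\Phi$ on $\Psi$, which makes $\Psi$ an oriented matroid. Only the rank two part of this structure enters into the definitions of biclosed sets and reflection orders (see \cite{DyerWeak}). Dyer and Wang \cite{DW} showed that $c_\Phi$ may depend on $\Phi$, and that a biclosed set may fail to be convex for every $\Phi$. They therefore introduced \emph{oriented matroid root systems}: the $W$-equivariant oriented matroids on $\Psi$ for which the positive roots are closed and the rank two part is the usual one. They asked whether one of these, or all of them together, account for the biclosed sets. They also conjectured that there are oriented matroid root systems not of the form $c_\Phi$, and asked whether this happens for affine Weyl groups.

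In this paper we settle these problems. Suppose that $W$ is irreducible, and call it \emph{indefinite} if it is neither finite nor affine. If $W$ is affine, every oriented matroid root system is of the form $c_\Phi$ (Theorem \ref{affine}). A single oriented matroid root system makes all biclosed sets biconvex precisely when $W$ is finite or has rank at most three, and allowing the oriented matroid to depend on the set adds only the types $\widetilde A_3$ and $\widetilde A_4$ (Theorem \ref{biconvex}). Every indefinite group of rank four has $2^{\aleph_0}$ oriented matroid root systems containing a finite set of roots whose matroid is not representable over any field, and so does every finitely generated Zariski dense discrete reflection group of hyperbolic $3$-space (Theorem \ref{flexible}). This includes groups with only one realizable structure. On the other hand, the indefinite group of type $E_{10}$ has a unique oriented matroid root system (Theorem \ref{E10}). Theorems \ref{biconvex} and \ref{flexible} both come from the observation that the square $g$ of a glide reflection satisfies $\operatorname{rank}(g-1)=2$, so that each $g$-orbit of roots spans at most three dimensions.

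Barkley and Tung \cite{BT} proved uniqueness of the oriented matroid root system for finite groups, and for rank three groups whose biclosed sets are weakly separable. That hypothesis was established in all of rank three by Barkley, Defant, Hersh, McCammond, McConville and Speyer \cite{Rank3}. We use these results, as well as the classification of affine biclosed sets by Barkley and Speyer \cite{BS}. Examples of biclosed sets which are not convex in realized root systems were given in \cite{HL} and \cite{DW}.

\section{Root systems, topes and biclosed sets}

In this section we fix terminology and record the facts used later.

\subsection{Root systems} Realized root systems are understood as in \cite[\S2]{DW}. Unless otherwise stated, $\Phi\subseteq V$ is the standard one, with simple roots $\Pi$ and an invariant symmetric form for which $(\alpha,\alpha)=2$. We identify any reduced realized root system with $\Psi$. For a subspace $G\subseteq V$, put $\Phi_G=\Phi\cap G$ and let $W_G$ be generated by the reflections in these roots. It is a Coxeter group, possibly of infinite rank, whose simple roots are determined by $\Phi_G^+$ and have non-positive inner products with each other \cite{DyerRefl}.

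A \emph{line} is the set of roots in the span of two linearly independent roots. The lines are the root subsystems of the maximal dihedral reflection subgroups. Neither they nor the restrictions of $c_\Phi$ to them depend on the realization \cite{DW}.

\begin{lemma}\label{cutting}
Let $\gamma\in\Phi^+\setminus\Pi$. The lines containing $\gamma$ as a non-simple root span a subspace containing the support of $\gamma$. Their simple roots have smaller height than $\gamma$.
\end{lemma}

\begin{proof}
The inversions of $s_\gamma$ have the same span as the simple roots occurring in a reduced expression for $s_\gamma$. If $\beta\ne\gamma$ is an inversion, then $\gamma$ lies strictly between the positive roots $\beta$ and $-s_\gamma\beta$. Finally, both coefficients of a non-simple positive root of a line are at least $1$.
\end{proof}

\subsection{Oriented matroids} We describe oriented matroids by finitary closure operators $d$, as in \cite{DW}. All of ours have finite rank, and the results of \cite{OM} on finite oriented matroids are applied to them through their finite restrictions. The \emph{flat} spanned by $A$ is $d(A\cup-A)$. A \emph{tope} is a $d$-closed set $X$ with $\Psi=X\mathbin{\dot\cup}-X$. The topes determine $d$, and pointwise limits of topes are topes. The topes of a restriction are the restrictions of the topes. A finite set $A$ is independent if and only if it is \emph{shattered}, that is, every subset of $A$ has the form $A\cap X$ for a tope $X$.

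\subsection{Oriented matroid root systems} We use the formulation in \cite[Definition 14]{BT}, which makes explicit the rank two condition intended in \cite{DW}. An oriented matroid root system is a reduced oriented matroid $(\Psi,-,d)$ such that $d$ is $W$-equivariant, $\Psi^+$ is $d$-closed, and $d(A)=c_\Phi(A)$ whenever $A$ lies in a line. It is \emph{realizable} if $d=c_\Phi$ for some realized root system $\Phi$. The restriction of $d$ to $\Phi_G$ is an oriented matroid root system of $W_G$.

\begin{lemma}\label{basic}
Let $d$ be an oriented matroid root system.
\begin{enumerate}
\item[(a)] The roots of a subgroup generated by $k$ reflections have $d$-rank at most $k$. In particular, $d$ has rank at most $|S|$.
\item[(b)] If a flat is stable under $s_\gamma$ and contains a root not fixed by $s_\gamma$, then it contains $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A flat contains the line through any two independent roots in it, and $\gamma$, $\beta$ and $s_\gamma\beta$ always lie in a line.
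\end{proof}

\subsection{Biclosed sets} A set of roots is $c_2$-closed if it contains $c_\Phi(\{\alpha,\beta\})$ whenever it contains $\alpha$ and $\beta$. For $c=c_2$ or $c=d$, let $\B_c(\Psi^+)$ consist of the sets $B\subseteq\Psi^+$ such that $B$ and $\Psi^+\setminus B$ are $c$-closed. These sets are called \emph{biclosed} and \emph{$d$-biconvex} respectively. One has $\B_d(\Psi^+)\subseteq\B_{c_2}(\Psi^+)$.

A \emph{quasitope} is a $c_2$-closed set $X$ with $\Psi=X\mathbin{\dot\cup}-X$. The map $X\mapsto X\cap\Psi^+$ is a bijection from quasitopes to biclosed sets. Every tope of $d$ is a quasitope, and its image is $d$-biconvex.

\subsection{Indefinite groups}\label{cited} We shall need three results on Coxeter groups of finite rank.
\begin{enumerate}
\item An irreducible indefinite group has a reflection subgroup which is a universal Coxeter group of rank three \cite{Edgar}. Here \emph{universal} means that all bonds are infinite.
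\item Reflection length is unbounded unless the group is a product of finite and affine groups \cite[Theorem 1.1]{Dus}.
\item If $W$ is irreducible and indefinite and the form on $V$ is non-degenerate, then $W$ is Zariski dense in $O(V)$ \cite{BH}. In that case $\Phi$ is not covered by finitely many proper subspaces.
\end{enumerate}

\section{Affine Weyl groups}

In this section we find all oriented matroid root systems of an irreducible affine Weyl group $W$ by deciding which quasitopes can be their topes.

\subsection{Affine quasitopes} Use the realization $\Phi=\Phi_0+\Z\delta$, where $\Phi_0$ is an irreducible crystallographic root system with simple roots $\Pi_0=\{\alpha_1,\dots,\alpha_n\}$. For $J\subseteq\Phi_0$ put $\widehat J=\Phi\cap(\R J+\R\delta)$. Given $J\subseteq\Pi_0$ and a function $\sigma\colon J\to\{\pm1\}$ which is constant on each connected component $C$ of $J$, define
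\[
X_{J,\sigma}=\bigl((\Phi_0^+\setminus\R J)+\Z\delta\bigr)\cup\bigcup_C\sigma(C)\,\widehat C^{\,+}.
\]
By \cite[Theorem 1.1]{BS}, found independently by Dyer, the quasitopes are exactly the $W$-conjugates of the sets $X_{J,\sigma}$. Call such a quasitope \emph{pure} if $\sigma$ is constant and \emph{mixed} otherwise. Fix an oriented matroid root system $d$.

\begin{lemma}\label{limits}
Suppose that $X_{J,\sigma}$ is a tope of $d$.
\begin{enumerate}
\item[(a)] For $J'\subseteq J$, the set $X_{J',\sigma|J'}$ is a tope. In particular, all pure quasitopes are topes.
\item[(b)] If $\alpha,\beta\in J$ and $\sigma(\alpha)\neq\sigma(\beta)$, then $Q(\alpha,\beta):=\{\alpha,\delta-\alpha,\beta,\delta-\beta\}$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda$ in the coroot lattice so that $\langle\alpha,\lambda\rangle$ is zero for $\alpha\in J'$ and has sign $\sigma(\alpha)$ for $\alpha\in J\setminus J'$. Let $t\in W$ be the translation $\alpha\mapsto\alpha+\langle\alpha,\lambda\rangle\delta$. Then $t^{-k}X_{J,\sigma}$ tends to $X_{J',\sigma|J'}$ as $k\to\infty$. The second assertion of (a) follows by applying this to $\pm\Phi^+$.

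The reflections in $Q(\alpha,\beta)$ generate a product of two infinite dihedral groups. The images of $\pm\Phi^+$ and $\pm X_{J,\sigma}$ under this group shatter $Q(\alpha,\beta)$, which proves (b).
\end{proof}

\begin{proposition}\label{notA}
If $\Phi_0$ is not of type $A_n$ with $n\geq3$, then every tope of $d$ is pure.
\end{proposition}

\begin{proof}
Otherwise $Q=Q(\alpha,\beta)$ is independent for two orthogonal roots $\alpha,\beta\in\Pi_0$. We claim that there are $\gamma,\rho\in\Phi_0$ with $\gamma$ orthogonal to $\alpha$ and $\beta$, and $\rho$ orthogonal to none of $\alpha,\beta,\gamma$. In types $B_n$, $C_n$, $D_n$ and $F_4$, an automorphism of $\Phi_0$ takes $\{\alpha,\beta\}$ to one of
\[
\{e_1-e_2,\,e_3-e_4\},\qquad\{e_1-e_2,\,ce_3\},\qquad\{e_1-e_2,\,e_1+e_2\},
\]
where $c\in\{1,2\}$ and the third pair is needed only in type $D_n$. Take $\rho=e_2-e_3$, with $\gamma=e_1+e_2$ for the first two pairs and $\gamma=e_3-e_4$ for the third. In type $E_n$ all orthogonal pairs are conjugate, so the claim follows from the case of $D_4$.

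Let $K$ be the flat spanned by $Q$. The roots in the span of $\alpha,\beta,\rho,\delta$ form an irreducible affine system with four simple roots. By Lemma \ref{basic}(a) they all lie in $K$, so $\rho\in K$. As $s_\gamma$ fixes $Q$ pointwise, Lemma \ref{basic}(b) gives $\gamma\in K$. But any tope $X$ agrees with $s_\gamma X$ on $Q$ and differs from it at $\gamma$. Thus $Q\cup\{\gamma\}$ is shattered, a contradiction.
\end{proof}

\subsection{Type $\widetilde A_n$} Let $n\geq3$ and $\alpha_i=e_{i+1}-e_i$. For positive $q\neq1$ there is a realized root system $\Phi(q)$ in $\R^{n+1}$, in which the finite Weyl group permutes coordinates and the affine simple reflection interchanges $e_{n+1}$ and $qe_1$. The root $\gamma=e_b-e_a+k\delta$ corresponds to the ray through $[\gamma]:=q^ke_b-e_a$. For $|i-j|\geq2$ one has
\begin{equation}\label{relation}
[\alpha_j+\delta]=[\alpha_j]+[\alpha_i]+[\delta-\alpha_i]+(q-1)[e_{j+1}-e_i].
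\end{equation}
This also holds for $q=1$ if we put $\Phi(1)=\Phi$ and $[\gamma]=\gamma$. It shows that $q<1$, $q=1$ and $q>1$ give different oriented matroids. These are the three found in \cite{DW}.

\begin{proposition}\label{typeA}
Suppose that $d$ has a mixed tope. There is a sign $\epsilon$ such that $X_{J,\sigma}$ is a tope if and only if $\epsilon\sigma(\alpha_i)$ is a weakly increasing function of $i$.
\end{proposition}

\begin{proof}
Let $R=\{\alpha_1,\alpha_2,\alpha_3\}$. The subsystem $\widehat R$ has two orbits of mixed quasitopes, given by the two non-constant functions on $\{\alpha_1,\alpha_3\}$. They cannot both consist of topes of the restriction of $d$. Indeed, for $q\neq1$ and $(i,j)=(1,3)$, equation \eqref{relation} is the only relation among its five roots. The topes of $\Phi(q)$ therefore cut out all but two subsets of these roots, and the missing subsets for $q<1$ are different from those for $q>1$. If all quasitopes of $\widehat R$ were topes, the five roots would be shattered, contrary to Lemma \ref{basic}(a).

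Let $X_{J,\sigma}$ be a tope with $\sigma(\alpha_i)\ne\sigma(\alpha_j)$, where $i<j$. Apply Lemma \ref{limits}(a) with $J'=\{\alpha_i,\alpha_j\}$, and then a permutation sending $(i,i+1,j,j+1)$ to $(1,2,3,4)$. Restriction gives the mixed tope of $\widehat R$ with signs $(\sigma(\alpha_i),\sigma(\alpha_j))$. Hence $\epsilon:=\sigma(\alpha_j)$ is independent of the tope and of $i,j$. This proves necessity.

For sufficiency, Lemma \ref{limits}(a) reduces us to $J=\Pi_0\setminus\{\alpha_k\}$ with $1<k<n$, and with signs $-\epsilon$ and $\epsilon$ on the first and second components. By Lemma \ref{limits}(b) and conjugation, $Q(\alpha_{k-1},\alpha_{k+1})$ is independent. The flat it spans contains $\alpha_k$, by Lemma \ref{basic}(a). So the flat spanned by $\widehat J$ contains $\Pi_0$ and $\delta-\alpha_1$, and is all of $\Phi$. The rank of $d$ is $n+1$, since the sets $\pm w\Phi^+$ shatter the simple roots. Thus the $n+1$ simple roots of $\widehat J$ are independent, and some tope $X$ agrees with $X_{J,\sigma}$ on $\widehat J$.

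Write $X=wX_{J',\sigma'}$. The subsystem $w\widehat{J'}$ is the union of the sets $\alpha+\Z\delta$ meeting both $X$ and $-X$, so it contains $\widehat J$. On each of its components, $X$ contains almost all or almost none of the positive roots, according to the value of $\sigma'$. It follows that $w\widehat{J'}=\widehat J$, and that $J'$ has two components, of which the one with sign $-\epsilon$ has $k-1$ elements. By necessity this component comes first. Therefore $(J',\sigma')=(J,\sigma)$.
\end{proof}

\begin{theorem}\label{affine}
Every oriented matroid root system of an irreducible affine Weyl group is realizable. There are three in type $\widetilde A_n$, $n\geq3$, and there is one in each other type.
\end{theorem}

\begin{proof}
Lemma \ref{limits}(a) and Propositions \ref{notA} and \ref{typeA} leave at most three, respectively one, possibilities for the set of topes. That many realizable structures exist.
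\end{proof}

\section{Glide reflections and reflection subgroups of infinite rank}

In \cite[\S6]{DW} a biclosed set is built from an example of Howlett, in which the roots orthogonal to a given root generate a subgroup of infinite rank. In this section we find a substitute in every irreducible indefinite group of rank at least four.

The first lemma applies to the standard root system, and also to the root system of a discrete reflection group in $O(3,1)$.

\begin{lemma}\label{glide}
Let $P\subseteq V$ have signature $(2,1)$ or $(3,1)$. Suppose that $W_P$ has finite rank and is Zariski dense in $O(P)$. Then there are $g\in W_P$ and a subspace $\ell\subseteq P$ of signature $(1,1)$ with the following properties.
\begin{enumerate}
\item[(a)] The element $g$ is the identity on $\ell^\perp$ and has eigenvalues $\lambda^{\pm1}$ on $\ell$, where $\lambda>1$.
\item[(b)] No element of $W_P$ interchanges the two isotropic directions of $\ell$ and acts as a scalar on $P\cap\ell^\perp$. In particular, $\ell$ contains no root.
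\end{enumerate}
\end{lemma}

\begin{proof}
The group $W_P$ is trivial on $P^\perp$ and acts discretely on the hyperbolic space of $P$. It is not virtually abelian, so by \ref{cited}(2) it contains elements $w_i$ of determinant $1$ whose reflection lengths tend to infinity. After passing to a subsequence, $\|w_i\|\to\infty$ and $w_i/\|w_i\|$ tends to a non-zero endomorphism $A$ of $P$. By Zariski density and Burnside's theorem, the elements of $W_P$ of determinant $-1$ span $\operatorname{End}(P)$. Choose one of them, $x$, with $\tr(Ax)\neq0$.

For large $i$, the element $h=w_ix$ has $|\tr(h|_P)|>4$ and reflection length greater than $6$. It is therefore loxodromic. Let $\ell$ be the span of its axis. Since $\det h=-1$, it acts as a reflection on $P\cap\ell^\perp$, which is positive definite of dimension one or two. So $g=h^2$ satisfies (a).

If $k$ were an element as in (b), then $k$ and $kh$ would be involutions. An involution of $W_P$ is a product of reflections in mutually orthogonal roots \cite{Rich}, and there are at most three of these. Then $h=k\cdot kh$ would have reflection length at most $6$.
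\end{proof}

\begin{theorem}\label{infrank}
Let $W$ be irreducible and indefinite, of rank at least four. There is a three-dimensional subspace $H\subseteq V$ such that $W_H$ has infinite rank.
\end{theorem}

\begin{proof}
By \ref{cited}(1) there are three roots whose pairwise inner products are at most $-2$. Their span $P$ has signature $(2,1)$. The group $W_P$ is non-elementary and contains reflections, so it is Zariski dense in $O(P)$. We may assume that it has finite rank, and take $g$ and $\ell$ from Lemma \ref{glide}.

As $W$ is irreducible and $P\neq V$, some simple root $\gamma$ lies outside $P\cup P^\perp$. The orbit $SO(P)\gamma$ is Zariski irreducible and spans the four-dimensional space $P+\R\gamma$. Hence there is a root $\beta\in W_P\gamma$ lying neither in $\ell^\perp$ nor in any of the finitely many subspaces $\ell+\R\eta$, where $\eta$ is an inversion of $g$.

Put $H=\ell+\R\beta$. It is stable under $g$, because $(g-1)V=\ell$. It contains no inversion of $g$, because $\ell$ contains no root. So $g$ permutes $\Phi_H^+$, and therefore permutes the simple roots of $W_H$. If these were finite in number, a positive power of $g$ would fix $\beta$. This is impossible as $\beta\notin\ell^\perp$.
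\end{proof}

\begin{corollary}\label{interval}
For $W$ as in Theorem \ref{infrank}, there are a universal reflection subgroup $U$ of infinite rank and a set $A\subseteq\Psi^+\setminus\Psi_U^+$ such that $B\mapsto A\cup B$ maps $\B_{c_2}(\Psi_U^+)$ isomorphically onto an interval of $\B_{c_2}(\Psi^+)$.
\end{corollary}

\begin{proof}
Any four simple roots of $W_H$ are linearly dependent. So some $x\ne0$ is a positive combination of each of two disjoint subsets of them, and $(x,x)\leq0$. One of the subsets has at most two elements, and must be a pair with an infinite bond. By Ramsey's theorem, $W_H$ has a universal standard parabolic subgroup $U$ of infinite rank.

Let $f$ be a linear functional on the span of a root system, and let $B$ be a set of positive roots in $\ker f$. Directly from the definition, $\{\gamma>0\mid f(\gamma)<0\}\cup B$ is biclosed if and only if $B$ is biclosed in the subsystem $\ker f$. Apply this first to the standard root system of $W_H$, with $f$ the sum of the coefficients of the simple roots outside $\Psi_U$. Then apply it to $\Phi$, with $f$ chosen so that $\Phi\cap\ker f=\Phi_H$, which is possible since $\Phi$ is countable.
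\end{proof}

\section{Biclosed sets and biconvex sets}

We can now determine when oriented matroid root systems account for all biclosed sets.

\begin{theorem}\label{biconvex}
Let $(W,S)$ be a Coxeter system of finite rank, and let $d$ range over its oriented matroid root systems.
\begin{enumerate}
\item[(a)] One has $\B_{c_2}(\Psi^+)=\B_d(\Psi^+)$ for some $d$ if and only if every irreducible component of $W$ is finite or has rank at most three.
\item[(b)] One has $\B_{c_2}(\Psi^+)=\bigcup_d\B_d(\Psi^+)$ if and only if every irreducible component of $W$ is finite, has rank at most three, or is of type $\widetilde A_3$ or $\widetilde A_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Biclosedness is checked on components, and oriented matroid root systems are preserved by direct sums and by restriction to components. So assume that $W$ is irreducible. If $W$ is finite or dihedral, all biclosed sets are well known to be $c_\Phi$-biconvex. In rank three they are weakly separable by \cite[Theorem 1.1]{Rank3}. This means that they are cut out by lexicographic half-spaces, so they are again $c_\Phi$-biconvex.

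Let $W$ be affine of rank $n+1\geq4$. Take a set $J\subseteq\Pi_0$ of at least two mutually orthogonal roots and choose $\alpha_j\in J$. Let $\sigma$ be $-1$ at $\alpha_j$ and $1$ elsewhere, and put $B=\Phi^+\cap s_{\alpha_j}X_{J,\sigma}$. This biclosed set contains $\Phi_0^+$ and the roots $\delta-\alpha_i$ for $\alpha_i\in J\setminus\{\alpha_j\}$, but does not contain $\alpha_j+\delta$. It is therefore not $c_\Phi$-closed. In type $\widetilde A_n$, equation \eqref{relation} shows that it is not closed in $\Phi(q)$ if $(q-1)(j-i)>0$ for some $\alpha_i\in J$. By Theorem \ref{affine}, the equality in (a) always fails, and that in (b) fails outside type $\widetilde A_n$. It also fails in type $\widetilde A_n$ for $n\geq5$, on taking $J=\{\alpha_1,\alpha_3,\alpha_5\}$ and $j=3$. For $\widetilde A_3$ and $\widetilde A_4$, every subset of $\Pi_0$ has at most two components. Both signs in Proposition \ref{typeA} occur, so every quasitope is a tope of some $d$.

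Finally, let $W$ be indefinite of rank at least four, and put $m=|S|+1$. Choose distinct simple roots $\beta_1,\dots,\beta_m,\beta_1',\dots,\beta_m'$ of the group $U$ in Corollary \ref{interval}, and let $U'$ be the corresponding standard parabolic subgroup. Realize $U'$ on a new vector space with these roots as a basis, setting $(\beta_j,\beta_j')=-a$ for a large real number $a$ and all other off-diagonal inner products equal to $-2$. The root
\[
\gamma=s_{\beta_1}\cdots s_{\beta_{m-1}}\beta_m=\textstyle\sum_ik_i\beta_i
\]
has positive coefficients $k_i$ which do not depend on $a$. Put $t_j=s_{\beta'_j}$ and define a linear functional by $f(\beta_i)=-3$, $f(\beta'_i)=1$. Then
\[
f(t_j\beta_i)=-1\quad(i\neq j),\qquad f(t_j\gamma)=k_j(a-3)-\textstyle\sum_{i\ne j}k_i>0.
\]
The positive roots on which $f$ is negative form a biclosed set for $U'$, and hence for $U$. By Corollary \ref{interval} there is a biclosed set $B\subseteq\Psi^+$ containing all $t_j\beta_i$ with $i\neq j$ and none of the roots $t_j\gamma$.

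Let $d$ be arbitrary. Since $\gamma$ is obtained from the $\beta_i$ by successive positive combinations within lines, $\gamma\in d(\{\beta_1,\dots,\beta_m\})$. A circuit of $d$ has at most $m$ elements, so $\gamma\in d(\{\beta_i\mid i\ne j\})$ for some $j$. Applying $t_j$ gives $t_j\gamma\in d(B)\setminus B$. Thus $B$ is not $d$-biconvex for any $d$.
\end{proof}

\section{Rank 4 Coxeter systems}

In this section $V$ has signature $(3,1)$, and $W$ is a finitely generated discrete reflection group of its hyperbolic space which is Zariski dense in $O(V)$. We take for $\Phi$ the normals of norm $2$ to the mirrors. Every irreducible indefinite group of rank four is of this kind: its standard form has signature $(3,1)$ by \cite{Max}, as its graph has level at most two, and \ref{cited}(3) applies.

Our construction is an equivariant version of local perturbation of oriented matroids (compare \cite[\S7.3]{OM}).

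\subsection{Liftings} A \emph{plane} is a three-dimensional subspace $H$ spanned by roots. Write $\Gamma_H$ for its stabilizer in $W$, and put $M_H=\Hom(H,V/H)$. A \emph{lifting} consists of exact sequences
\[
0\to V/H\to\widetilde H\to H\to0,
\]
one for each plane, together with an action of $W$ by linear isomorphisms $\widetilde H\to\widetilde{wH}$ compatible with them. Up to isomorphism, it is a free choice of a class in $\HH^1(\Gamma_H,M_H)$ for one plane $H$ in each $W$-orbit.

For $\alpha\in\Phi_H$, the involution $s_\alpha$ is trivial on $V/H$, so it is a reflection of $\widetilde H$. Let $\tilde\alpha\in\widetilde H$ be the unique lift of $\alpha$ which it negates. These lifts are equivariant. If $\alpha,\beta$ are the simple roots of a line in $H$, then $\R\tilde\alpha+\R\tilde\beta$ is stable under $s_\alpha$ and $s_\beta$. It therefore contains the lifts of all roots of that line.

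\begin{proposition}\label{surgery}
Each lifting determines an oriented matroid root system of rank four, in which four roots are independent if and only if either they span $V$, or they span a plane $H$ and their lifts span $\widetilde H$.
\end{proposition}

\begin{proof}
Orient $V$, and orient each $\widetilde H$ by the natural isomorphisms
\[
\textstyle\bigwedge^4\widetilde H\cong\bigwedge^3H\otimes V/H\cong\bigwedge^4V.
\]
Let $\chi(\gamma_1,\dots,\gamma_4)$ be the sign of $\det(\tilde\gamma_1,\dots,\tilde\gamma_4)$ if the $\gamma_i$ span a plane, and the sign of $\det(\gamma_1,\dots,\gamma_4)$ otherwise. Then $\chi$ is alternating and $\chi\circ w=\det(w)\chi$. By \cite[Theorem 3.6.2]{OM}, it is a chirotope provided that its support is the set of bases of a matroid and it satisfies the three-term Grassmann--Pl\"ucker conditions.

For three roots spanning a plane $H$, consider the set of roots of $H$ whose lifts lie in the span of the three given lifts. Each such set is closed under taking lines, and any three linearly independent roots lie in exactly one of them. These sets are therefore the rank three flats of a matroid of rank four whose rank two flats are the lines. Its bases form the support of $\chi$.

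A three-term condition involves finitely many values $\chi(\alpha,\beta,-,-)$ for fixed $\alpha,\beta$, which we may assume span a line $L$. For each plane $H\supseteq L$, choose a linear splitting $\widetilde H=H\oplus V/H$ in which $\tilde\gamma=(\gamma,0)$ for $\gamma\in L$, and identify $V/H$ with a complement of $H$ in $V$. For $\varepsilon>0$, the map $(x,y)\mapsto x+\varepsilon y$ is an orientation preserving isomorphism $\widetilde H\to V$. Let $\gamma_\varepsilon$ be the image of $\tilde\gamma$. This is well defined on $\Phi$, since a root outside $L$ lies in only one such plane. For any $\gamma,\gamma'$ and all small $\varepsilon$,
\[
\chi(\alpha,\beta,\gamma,\gamma')=\sgn\det(\alpha,\beta,\gamma_\varepsilon,\gamma'_\varepsilon).
\]
So the three-term conditions hold.

We have obtained an equivariant reduced oriented matroid in which the lines are flats. Its chirotope agrees with that of $c_\Phi$ wherever the latter is non-zero. Consequently the two agree on each line, and every tope of $c_\Phi$, in particular $\Phi^+$, remains a tope \cite[Proposition 7.7.5]{OM}.
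\end{proof}

The next lemma is a twisted form of the fact that the lengths of disjoint simple closed geodesics on a hyperbolic surface vary independently (for the link with cohomology, see \cite{GM}).

\begin{lemma}\label{onto}
Let $H$ be a plane of signature $(2,1)$, and let $\mathcal C$ be a $\Gamma_H$-stable, locally finite family of disjoint geodesics in the hyperbolic plane of $H$. Suppose that the stabilizer $\Gamma_C\subseteq\Gamma_H$ of each $C\in\mathcal C$ is cocompact on $C$. Then restriction
\[
\HH^1(\Gamma_H,M_H)\to\prod_C\HH^1(\Gamma_C,M_H)
\]
is surjective, where $C$ runs over orbit representatives.
\end{lemma}

\begin{proof}
By Selberg's lemma for $W$, the group $\Gamma_H$ has a torsion-free normal subgroup $\Gamma^0$ of finite index which preserves the orientation of the hyperbolic plane. Let $\Sigma$ be the quotient surface. The image $Z$ of $\mathcal C$ is a locally finite disjoint union of simple closed geodesics. With local coefficients $M_H$ there is an exact sequence
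\[
\HH^1(\Sigma)\to\HH^1(Z)\to\prod_Y\HH^2(Y,\partial Y),
\]
where $Y$ runs over the pieces of $\Sigma$ cut along $Z$. By Poincar\'e duality, $\HH^2(Y,\partial Y)$ is zero if $Y$ is non-compact, and is the space of $\pi_1(Y)$-coinvariants of $M_H$ if $Y$ is compact. In the latter case $\pi_1(Y)$ is non-elementary, so it acts irreducibly on $M_H$ and the coinvariants vanish. Thus the first map is onto. Now take invariants under the finite group $\Gamma_H/\Gamma^0$.
\end{proof}

\begin{proposition}\label{many}
The liftings give $2^{\aleph_0}$ different underlying matroids on $T$.
\end{proposition}

\begin{proof}
Take $g$ and $\ell$ from Lemma \ref{glide} with $P=V$. Regard $\ell$ also as a geodesic, and let $N$ be its stabilizer in $W$. Call a three-dimensional subspace $H\supseteq\ell$ \emph{good} if
\begin{enumerate}
\item[(i)] it contains no other geodesic $w\ell$ which meets $\ell$;
\item[(ii)] every element of $N$ stabilizing $H$ is a scalar on $\ell^\perp$;
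\item[(iii)] it has a basis $\beta,g\beta,g^2\beta$ with $\beta\in\Phi$.
\end{enumerate}
The group $\langle g\rangle$ is cocompact on $\ell$ and stabilizes every $H\supseteq\ell$. So the family $W\ell$ is locally finite, and its members meeting $\ell$ form finitely many $\langle g\rangle$-orbits. Also $N$ acts on the two-dimensional space $\ell^\perp$ through a finite group. Hence (i) and (ii) exclude only finitely many subspaces. Condition (iii) says that $H$ contains a root which lies outside $\ell$ and is orthogonal to neither isotropic direction of $\ell$. Goodness is thus $N$-invariant, and by Zariski density there are infinitely many good planes. Their $N$-orbits are finite. Choose representatives $H_1,H_2,\dots$ for the orbits, with roots $\beta_i$ as in (iii).

Put $N_i=N\cap\Gamma_{H_i}$. By (ii) and Lemma \ref{glide}(b), this group does not reverse $\ell$, so signed translation length is a homomorphism $\tau\colon N_i\to\R$. By (ii), it also fixes an element $e\in M_{H_i}$ with kernel $\ell$. The cocycle $k\mapsto\tau(k)e$ defines a class $c_i\in\HH^1(N_i,M_{H_i})$. Its restriction to $\langle g\rangle$ is non-zero, because $g$ is diagonalizable on $M_{H_i}$.

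For a plane $H$ conjugate to a good one, let $\mathcal C$ consist of the geodesics $w\ell$ for which $w^{-1}H$ is good. They are disjoint by (i), and their $\Gamma_H$-orbits correspond bijectively to the indices $i$ with $H_i\in WH$. Given any set $I$ of positive integers, Lemma \ref{onto} therefore provides a lifting whose class on $N_i$ is $c_i$ for $i\in I$ and zero for $i\notin I$.

If $\widetilde H_i$ splits as a $\langle g\rangle$-module, then $g$ has a cubic minimal polynomial on it, and $\tilde\beta_i,\dots,g^3\tilde\beta_i$ are dependent. Conversely, if these vectors are dependent, the first three span a $g$-stable complement to $V/H_i$. So in the matroid of Proposition \ref{surgery}, the roots $\beta_i,g\beta_i,g^2\beta_i,g^3\beta_i$ are independent exactly when $i\in I$.
\end{proof}

\begin{lemma}\label{countable}
For any irreducible Coxeter system of finite rank at least three, only countably many of the matroids underlying oriented matroid root systems are representable over a field.
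\end{lemma}

\begin{proof}
Identify a reflection with its pair of roots. Say that a reflection is \emph{constructed} from a set $Y\subseteq T$ if it lies on two distinct lines, each containing two elements of $Y$. We claim that all of $T$ arises by repeated construction from a finite set. By Lemma \ref{cutting} and induction on height, it suffices to obtain the line $L$ of each infinite dihedral standard parabolic subgroup $D$.

Let $D$ act simply transitively on $\Z$, with reflections $t_k\colon i\mapsto k-i$ for odd $k$ and simple reflections $t_{\pm1}$. Choose a simple root $x_0\notin L$ not orthogonal to $L$, and put $x_{w(0)}=wx_0$ for $w\in D$. No non-simple reflection of $D$ fixes $x_0$. So if $i+j$ is odd and $|i-j|\geq3$, then $x_i$, $x_j$ and $t_{i+j}$ are three distinct points of a line other than $L$. Let $Y_m$ consist of the $x_i$ and $t_k$ with $|i|,|k|\leq m$, where $m\geq4$. A reflection $t_k$ with $|k|=m+1$ lies on $L$ and on the line through $x_{(k-3)/2}$ and $x_{(k+3)/2}$. The point $x_{m+1}$ lies on the line through $x_i$ and $t_{m+1+i}$ for two values of $i$ in $\{-1,\dots,-4\}$, and $x_{-m-1}$ is treated symmetrically. Thus $Y_{m+1}$ arises from $Y_m$, proving the claim.

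Consider a representation in $\mathbb K^{|S|}$ for a field $\mathbb K$. All its points are obtained from a fixed finite subset by a fixed sequence of intersections of lines. The matroid is therefore determined by the ideal of polynomial relations over $\Z$ among the coordinates of that subset. A finitely generated polynomial ring over $\Z$ has only countably many ideals.
\end{proof}

\begin{theorem}\label{flexible}
Let $W$ be an irreducible indefinite Coxeter group of rank four or, more generally, a finitely generated discrete reflection group of hyperbolic $3$-space which is Zariski dense in $O(3,1)$. Then $W$ has $2^{\aleph_0}$ oriented matroid root systems with distinct underlying matroids, each having a finite restriction which is not representable over any field.
\end{theorem}

\begin{proof}
If every finite restriction of a matroid of rank four is representable over some field, then the matroid is representable over an ultraproduct of those fields. By Lemma \ref{countable} this holds for only countably many of the matroids in Proposition \ref{many}.
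\end{proof}

\section{The Coxeter system of type $E_{10}$}

In this section we show that Theorem \ref{flexible} does not extend to all indefinite groups of higher rank. We identify one contraction of $d$ with a rational projective space, and recover $d$ from the conjugates of that contraction.

\subsection{The root system $E_{10}$}\label{setup} The simple roots are those of $\widetilde E_8$ together with a root $y$, which is orthogonal to $E_8$ and has $(y,\delta)=-1$. The form has signature $(9,1)$. By \cite[\S\S5.7, 5.10]{Kac}, the roots are all the vectors of norm $2$ in the root lattice $\Lambda$, and every rational isotropic vector is conjugate to a multiple of $\delta$.

For $v$ in the lattice $\Lambda_0$ of $E_8$, let $y_v=y+v+\frac12(v,v)\delta$. These are the roots in which $y$ has coefficient $1$. The affine Weyl group of $\widetilde E_8$ permutes them through its affine action on $\Lambda_0$, which includes all translations and all point reflections $v\mapsto u-v$.

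Fix an oriented matroid root system $d$. Call a restriction or contraction of $d$ \emph{standard} if it equals the corresponding one of $c_\Phi$. We make three observations.
\begin{enumerate}
\item The rank of $d$ is $10$. Indeed, each subset of $\Pi$ or its complement is of finite type, so the topes $\pm w\Phi^+$ shatter $\Pi$.
\item A chirotope $\chi$ of $d$ satisfies $\chi\circ w=\det(w)\chi$. It suffices to check this for $w=s_\alpha$, $\alpha\in\Pi$, on the basis $\Pi$. There it holds because $\beta$ and $s_\alpha\beta$ are positively parallel in the contraction by $\alpha$.
\item Roots with a positive semidefinite span lie in a parabolic subsystem which is finite or of type $\widetilde E_8$. So $d$ is standard on them, by \cite[Theorem 2]{BT} and Theorem \ref{affine}.
\end{enumerate}

Fix a root $\alpha$ of $E_8$, and let $E_7$ consist of the roots of $E_8$ orthogonal to it. Put $L=\{\pm\alpha\}+\Z\delta$ and $F=\Phi\cap E_7^\perp$. The subsystem $F$ has simple roots $\alpha,\delta-\alpha,y$, again by \cite[\S5.10]{Kac}. The flat spanned by $F$ thus has rank three, and is stable under the Weyl group of $E_7$. If it were larger than $F$, it would contain $E_7$ by Lemma \ref{basic}(b). So $F$ is a flat.

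\begin{lemma}\label{grid}
In the contraction $d/L$, the matroid of the roots $y_v$ is that of affine dependence of their indices in $\Lambda_0/\Z\alpha\cong\Z^7$.
\end{lemma}

\begin{proof}
Translations and point reflections stabilize $L$. As $F$ is a flat, $y_v$ and $y_{v'}$ are parallel in $d/L$ exactly when $v-v'\in\Z\alpha$. We obtain a simple matroid $\mathcal M$ on $\Z^7$, invariant under translations and point reflections.

Let $z$ be a point reflection. We claim that $y_u,zy_u,y_v,zy_v$ are dependent in $d/L$. Otherwise they form a basis of $d$ together with two roots of $L$ and four roots of $E_8$. By \ref{setup}(3), the last six roots span a six-dimensional subspace $G$ of $\delta^\perp$ on which $d$ is standard. Now $z$ fixes $\delta\in G$ and acts as $-1$ on $\delta^\perp/\R\delta$, so it stabilizes $G$ and reverses its orientation. It permutes the other four roots evenly. Thus $\chi\circ z=-\chi$, which contradicts \ref{setup}(2) since $\det z=1$.

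By the claim, a flat of $\mathcal M$ is stable under the point reflection interchanging any two distinct points of it. Composing two such maps shows that a flat with at least three points is a coset of a subgroup. If the subgroup has finite index, the flat has rank $8$. To see this, translate it to contain $0$ and note that $y_{k\beta}-y=k(\beta+k\delta)$ for each root $\beta$ of $E_8$. The corresponding flat of $d$ then contains $L$, $y$ and all $\beta+k\delta$ for some $k>0$, so it contains $\Pi$ by \ref{setup}(3).

It follows that affinely independent sets are independent in $\mathcal M$. Conversely, a set of affine dimension $k\geq2$ lies in a coset generated by $k+1$ points, so it has rank $k+1$. An affine line is an intersection of two affine planes, and hence has rank two.
\end{proof}

\begin{lemma}\label{contraction}
The contraction $d/F$ is standard.
\end{lemma}

\begin{proof}
By Lemma \ref{grid}, the roots $y_v\notin F$ form in $d/F$ a copy of the rational projective space $\mathbb P^6(\Q)$ of $V/\R F$. We show by induction on height that each positive root $\gamma\notin F$ is parallel in $d/F$ to the $y_v$ with the same image in this space. For $\gamma=\beta+k\delta$ with $\beta$ in $E_8$, this follows from \ref{setup}(3) and $y_\beta-y=\beta+\delta$. So assume that the coefficient of $y$ in $\gamma$ is at least two. Then $\gamma$ has full support. By Lemma \ref{cutting}, it lies on two lines, spanned by roots of smaller height, whose images are distinct projective lines. By induction these span distinct rank two flats of $d/F$, and their intersection is the required point. So $d/F$ has the standard underlying matroid.

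The orientation gives each projective line a circular order up to reversal. Perspectivities preserve these orders, since contracting a point off a line does not change the restriction to that line. Hence so does $\mathrm{PGL}_2(\Q)$. The translations of $\Q$ are squares, so they preserve the linear order obtained by deleting $\infty$. Each line therefore has its usual circular order.

For a non-zero rational functional $f$ on $V/\R F$, let $Y_f$ be a signed cocircuit of $d/F$ with the same zeros as $f$. For roots $\beta,\rho\notin\ker f$ with distinct images in $\mathbb P^6(\Q)$, consider
\[
Y_f(\beta)Y_f(\rho)\sgn\bigl(f(\beta)f(\rho)\bigr).
\]
This sign does not depend on $f$. Indeed, on replacing $f$ by $f'$, both $Y_f(\beta)Y_f(\rho)$ and $f(\beta)f(\rho)$ change sign exactly when the zeros of $f$ and $f'$ separate $\beta$ and $\rho$ on their projective line. If $(\beta,\rho)\neq0$, taking $f$ to vanish at $s_\rho\beta$ shows that the sign is $1$. By \ref{cited}(3), any two roots outside $\ker f$ are related in this way to a common root $\rho$. So $Y_f=\pm\sgn f$.
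\end{proof}

\begin{lemma}\label{small}
The restriction of $d$ to $\Phi_G$ is standard whenever $\dim G\leq4$.
\end{lemma}

\begin{proof}
We may assume that $G$ is spanned by roots. Put $k=\dim G$. By \ref{cited}(3), there are conjugates $F',F''$ of $F$ such that the sum $G+\R F'+\R F''$ is direct. By Lemma \ref{contraction}, the $d$-rank of a set containing $F'$ or $F''$ is the dimension of its span. Submodularity bounds the rank of $\Phi_G$ by $2(k+3)-(k+6)=k$. Since $\Phi_G$ still has rank $k$ in $d/F'$, the restrictions of $d$ and $d/F'$ to it agree.
\end{proof}

\begin{theorem}\label{E10}
The Coxeter system of type $E_{10}$ has a unique oriented matroid root system.
\end{theorem}

\begin{proof}
Call roots $a,b$ a \emph{hyperbolic pair} if $|(a,b)|>2$. We first show that if a subspace $G$ contains such a pair, then every rational $x\in G$ lies in the span of three roots of $G$. After adding a multiple of $a$ and rescaling, we may assume that $x\in\Lambda$, $(x,x)\neq0$ and $(x,a)\neq0$, and must then express $x$ by two roots. The values $|(x,\rho)|$ are unbounded for $\rho$ in the line through $a$ and $b$. So for some such $\rho$, the integer $(x,\rho)^2-2(x,x)$ is positive and not a square. By Pell's equation, $\Z x+\Z\rho$ contains a vector of norm $2$ other than $\pm\rho$. This vector is a root, as required.

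Let $K$ be a flat of $d$. We claim that $K=\Phi\cap\R K$. Suppose first that $K$ has no hyperbolic pair. A universal reflection subgroup of rank three has such a pair, so by \ref{cited}(1) finitely many roots of $K$ always generate a group with finite or affine components. Then $\R K$ is positive semidefinite, and the claim follows from \ref{setup}(3). Otherwise, let $G$ be maximal among the subspaces spanned by roots which contain a hyperbolic pair and satisfy $\Phi_G\subseteq K$. If $\beta\in K$, every root in $G+\R\beta$ lies in the span of $\beta$ and three roots of $G$. It lies in $K$ by Lemma \ref{small}. So $\beta\in G$ by maximality, proving the claim.

Thus the matroid of $d$ is a quotient of that of $c_\Phi$. As their ranks are equal, the two matroids coincide. Let $Y$ be a signed cocircuit of $d$ with zero set $K=\Phi\cap\ker f$. If $K$ has a hyperbolic pair and $\beta,\gamma\notin K$, then $\gamma$ lies in the span of $\beta$ and three roots of $K$. Lemma \ref{small} gives $Y(\beta)Y(\gamma)=\sgn(f(\beta)f(\gamma))$. If $K$ has no hyperbolic pair, we may conjugate it to a maximal standard parabolic subsystem. Then $Y$ vanishes on all simple roots but one, so it is constant on $\Phi^+\setminus K$. In both cases $Y=\pm\sgn f$. Hence $d=c_\Phi$.
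\end{proof}

\section{Further remarks}

\subsection{Small rank} By Theorems \ref{affine} and \ref{flexible}, together with \cite{BT} and \cite{Rank3}, an irreducible group of rank at most four has a non-realizable oriented matroid root system if and only if it is indefinite of rank four. If its graph is a tree without infinite bonds, it has just one realizable structure by \cite[\S3]{DW}. The compact tetrahedral group with linear graph and bonds $5,3,4$ is an example.

\subsection{Higher rank} Theorem \ref{flexible} applies to groups of arbitrarily large rank, among them the universal Coxeter groups of finite rank at least four and the reflection groups of Coxeter polyhedra of finite volume in hyperbolic $3$-space. With Theorem \ref{E10}, this shows that both rigid and flexible indefinite groups occur in rank at least five. We have not determined in general which groups of these ranks are rigid.

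\end{document}
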